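# Simple Hamiltonian manifolds beyond the semifree case

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all isotropy representations of effective Hamiltonian circle actions on closed connected symplectic manifolds with exactly two fixed components. Either the action is semifree, or the weights at the minimum are $(1,2,\dots,2)$ or $(1,\dots,1,2)$. All these cases occur. In particular, no point has stabilizer $\mathbb Z_k$ with $k>2$, which answers a question of Li and Tolman. We also extend the diffeomorphism theorem of Hausmann and Holm to all such actions and prove its converse.

## 1. Introduction

Following Hausmann and Holm [HH], a *simple Hamiltonian manifold* is a closed connected symplectic manifold $(M,\omega)$ with a Hamiltonian torus action whose fixed set has exactly two components. Such an action factors through an effective circle action [HH, Lemma 2.2], so we consider only effective actions of $S^1$.

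We rescale $\omega$ and translate the moment map $\phi$ so that $\phi(M)=[0,1]$. The fixed components are $X=\phi^{-1}(0)$ and $Y=\phi^{-1}(1)$. An invariant compatible almost complex structure makes their normal bundles $E$ and $F$ into Hermitian $S^1$-bundles. We choose signs so that the weights of $E$ are positive and those of $F$ are negative. The action is *semifree* if all weights are $\pm1$.

### Previous results

The main diffeomorphism theorem of Hausmann and Holm [HH, Theorem 4.4] concerns semifree actions, which they call weight simple Hamiltonian manifolds. It says that two such manifolds with the same normal bundles and the same gluing invariant are equivariantly diffeomorphic.

For actions that are not semifree, the best results I know are due to Li and Tolman [LT].

* Every finite stabilizer has order at most $6$ [LT, Appendix].
* Suppose in addition that $b_{2i}(X)=1$ for all $0\le 2i\le\dim X$. Then every finite stabilizer has order at most $2$, and one of the inclusions $X\subset M^{\mathbb Z_2}\subset M$ has codimension two. See [LT, §7], restated in [Li, Proposition 4.1].

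The second result is used in [LT], [LOS] and [Li] to study manifolds with minimal or almost minimal fixed sets. In their introduction, Li and Tolman ask whether an effective Hamiltonian circle action with two fixed components can have a stabilizer $\mathbb Z_k$ with $k>2$.

### New results

Our main theorem answers this question and gives the full list of weights, with no hypothesis on cohomology or dimension.

**Theorem A.** *Let $M$ be a simple Hamiltonian manifold whose effective circle action is not semifree. Then the weights of $E$, with multiplicity, are*
$$(1,2,\dots,2)\qquad\text{or}\qquad(1,\dots,1,2),$$
*and the weights of $F$ are their negatives. Both lists occur in every length $r\ge2$.*

**Corollary.** *If the action is not semifree, then $X$ and $Y$ are homotopy equivalent. For weights $(1,\dots,1,2)$ they are diffeomorphic.*

Theorem A applies in particular to a faithful $\mathbb C^*$-action with two fixed components on a smooth connected projective variety. Indeed, the unit circle acts in a Hamiltonian way for the Fubini–Study form of an equivariant embedding.

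For the second theorem, fix closed connected manifolds $X,Y$ and Hermitian $S^1$-bundles $E\to X$, $F\to Y$ with positive and negative weights respectively. An *$(E,F)$-manifold* is a simple Hamiltonian manifold whose minimum and maximum are identified with $X$ and $Y$ in such a way that the normal bundles are isomorphic to $E$ and $F$.

Write $D(\cdot)$ and $S(\cdot)$ for unit disc and sphere bundles. *Charts* for $M$ are equivariant diffeomorphisms
$$\beta:D(E)\to\phi^{-1}[0,\tfrac12],\qquad \gamma:D(F)\to\phi^{-1}[\tfrac12,1]$$
that are the identity on $X$ and $Y$ and satisfy
$$\phi(\beta(v))=\tfrac12|v|^2,\qquad \phi(\gamma(v))=1-\tfrac12|v|^2. \tag{1.1}$$
They give a gluing map $\psi=\beta^{-1}\gamma:S(F)\to S(E)$.

Let $\mathcal E$ be the set of equivariant isotopy classes of equivariant diffeomorphisms $S(F)\to S(E)$. Let $\hat{\mathcal G}(E)$ be the group of equivariant unitary bundle automorphisms of $E$ covering diffeomorphisms of $X$, and let $\mathcal G(E)$ be the subgroup covering the identity. Use the same notation for $F$. Then $\psi$ defines classes
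$$\Psi(M)\in\mathcal G(E)\backslash\mathcal E/\mathcal G(F),\quad
\Psi^1(M)\in\mathcal G(E)\backslash\mathcal E/\hat{\mathcal G}(F),\quad
\Psi^{01}(M)\in\hat{\mathcal G}(E)\backslash\mathcal E/\hat{\mathcal G}(F).$$
For semifree actions these are the invariants of [HH].

**Theorem B.** *Charts exist, and the three classes do not depend on them. Let $M,M'$ be $(E,F)$-manifolds, semifree or not.*

1. *$\Psi^{01}(M)=\Psi^{01}(M')$ if and only if there is an equivariant diffeomorphism $h:M\to M'$ with $\phi'\circ h=\phi$.*
2. *$\Psi^{1}(M)=\Psi^{1}(M')$ if and only if there is such an $h$ that is the identity on $X$.*
3. *$\Psi(M)=\Psi(M')$ if and only if there is such an $h$ that is the identity on $X$ and $Y$.*

Thus Theorem A identifies exactly which isotropy representations are left out of [HH, Theorem 4.4]. Theorem B extends that theorem to them and adds the converse.

Theorem B needs only standard differential topology, and the main work is Theorem A. As in [LT], we compare the two descriptions of the cohomology of the reduced space, using characteristic classes of isotropy submanifolds. The first new step is to discard the relations of high degree in these cohomology rings. This produces two affine varieties of positive dimension and a finite correspondence between them. The second is a maximum principle for this correspondence, which we prove first.

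## 2. An algebraic rigidity theorem

A *graded algebra* will mean a finitely generated commutative $\mathbb C$-algebra $R=\bigoplus_{i\ge0}R^i$ with $R^0=\mathbb C$. We call an ideal *cofinite* if it is homogeneous, proper, and of finite codimension.

Throughout this section, $P,Q\subset R$ are graded algebras and $y\in R^1$ satisfies
$$R=P[y]=Q[y],\qquad y=v-u\ \text{ for some } u\in P^1,\ v\in Q^1. \tag{2.1}$$
The first condition means that $R$ is the polynomial ring in $y$ over $P$, and also over $Q$.

The first lemma is a form of the familiar fact that, in characteristic zero, a derivation cannot send a nilpotent element to $1$.

**Lemma 2.1.** *If $I\subset P$ and $J\subset Q$ are cofinite, then $IR+y^2R\ne JR+y^2R$.*

*Proof.* Suppose the two ideals are equal. Since $I$ is cofinite, there is a least $n\ge1$ with $u^n\in I$. Then
$$v^n=(u+y)^n\in IR+yR=JR+yR.$$
As $(JR+yR)\cap Q=J$, we get $v^n\in J$. Hence $(u+y)^n\in IR+y^2R$. Taking the coefficient of $y$ in $P[y]$ gives $nu^{n-1}\in I$. This contradicts the minimality of $n$, or the properness of $I$ if $n=1$. ∎

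Let $e\in R$ be homogeneous of degree $m\ge1$, and view it as a polynomial in $y$ over $P$. We call $e$ *balanced over $P$* if both of the following hold:

* the coefficient of $y^m$, which is a constant, is nonzero;
* for every $\mathbb C$-algebra homomorphism $p:P\to\mathbb C$, the roots $y_1,\dots,y_m$ of the specialized polynomial $e(p,y)\in\mathbb C[y]$ satisfy $\sum w_iy_i=0$ for some strictly positive real numbers $w_i$.

**Theorem 2.2.** *Assume (2.1), and let $e$ be balanced over both $P$ and $Q$. If $IR+eR=JR+eR$ for some cofinite ideals $I\subset P$ and $J\subset Q$, then $\deg e=1$.*

*Proof.* Suppose that $m=\deg e\ge2$.

**Step 1: the correspondence.** The minimal primes of a polynomial ring are the extensions of the minimal primes of its coefficient ring. Minimal primes of graded algebras are homogeneous. So a minimal prime of $R$ has the form $\mathfrak pR=\mathfrak qR$, with $\mathfrak p\subset P$ and $\mathfrak q\subset Q$ homogeneous primes. All hypotheses pass to the quotients by these primes. We may therefore assume that $P,Q,R$ are domains.

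Let $\mathcal P$ and $\mathcal Q$ be the irreducible complex affine varieties with coordinate rings $P$ and $Q$. Both have dimension $d=\dim R-1$. A graded domain of dimension zero is $\mathbb C$, and $v-u\ne0$, so $d\ge1$. Each of $\mathcal P,\mathcal Q$ has a *vertex*, the unique point at which all homogeneous elements of positive degree vanish.

The variety of $R$ is identified with both $\mathcal P\times\mathbb C$ and $\mathcal Q\times\mathbb C$, with $y$ as the second coordinate in each case. Put $\mathcal W=\mathcal P\sqcup\mathcal Q$.

For $x\in\mathcal P$, let $y_1,\dots,y_m$ be the roots of $e(x,y)$. Let $x_i\in\mathcal Q$ be the projection of $(x,y_i)\in\mathcal P\times\mathbb C=\mathcal Q\times\mathbb C$. We call $x_1,\dots,x_m$ the *neighbours* of $x$. The roots and neighbours of a point of $\mathcal Q$ are defined symmetrically.

For each $x\in\mathcal W$, choose $w_i>0$ with $\sum w_i=1$ and $\sum w_iy_i=0$. No continuity in $x$ is needed. Set
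$$V(x)=\sum_i w_i|y_i|^2 .$$
Let $U:\mathcal W\to\mathbb C$ be $u$ on $\mathcal P$ and $v$ on $\mathcal Q$. Then $U(x_i)=U(x)+y_i$ for $x\in\mathcal P$, and $U(x_i)=U(x)-y_i$ for $x\in\mathcal Q$. In both cases
$$\sum_i w_i|U(x_i)|^2=|U(x)|^2+V(x). \tag{2.2}$$

The set $\mathcal P_0=\{x\in\mathcal P: V(x)=0\}$ is the common zero set of the non-leading coefficients of $e\in P[y]$. It is Zariski closed and contains the vertex.

If $\mathcal P_0=\mathcal P$, then $e$ is a scalar multiple of $y^m$, because $P$ is reduced. Adding $y^2R$ to both sides of $IR+eR=JR+eR$ then contradicts Lemma 2.1. Hence $\dim\mathcal P_0<d$. The corresponding set $\mathcal Q_0\subset\mathcal Q$ has dimension less than $d$ for the same reason.

**Step 2: matching the generators of $I$ and $J$.** Put $K=IR+eR=JR+eR$ and
$$L=yK+eR=yIR+eR=yJR+eR.$$
Since $IR=I+yIR$, we have $K=I+L$. Likewise $K=J+L$. So each homogeneous element of $I$ is congruent modulo $L$ to a homogeneous element of $J$, and conversely.

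Apply this to homogeneous generators of $I$ and of $J$. We obtain tuples $f=(f_1,\dots,f_n)$ and $g=(g_1,\dots,g_n)$ of homogeneous elements, generating $I$ and $J$ respectively, with $f_j\equiv g_j \pmod L$ for all $j$.

Since $P/I$ is finite-dimensional, the graded Nakayama lemma shows that $P$ is a finite module over $\mathbb C[f_1,\dots,f_n]$. Thus $f:\mathcal P\to\mathbb C^n$ is a finite morphism, and $f^{-1}(0)$ is the vertex. The same holds for $g$. Let $G:\mathcal W\to\mathbb C^n$ be $f$ on $\mathcal P$ and $g$ on $\mathcal Q$. This map is proper in the Euclidean topology.

Since $g-f$ has entries in $yIR+eR$, there is a finite expansion
$$g-f\equiv yh_1+y^2h_2+\cdots\pmod{eR},$$
where each $h_l$ is an $n$-tuple of elements of $I$. For $x\in\mathcal P$ it gives
$$G(x_i)-G(x)=y_ih_1(x)+y_i^2h_2(x)+\cdots .$$
On the compact set $\{|f|\le1\}$, the roots $y_i$ are bounded and each $|h_l|$ is at most a constant times $|f|$. Moreover, the linear term has weighted average zero.

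The same reasoning applies on $\mathcal Q$, using $L=yJR+eR$. Hence there is $C>0$ such that, for all $x\in\mathcal W$ with $|G(x)|\le1$,
$$|G(x_i)-G(x)|\le C|y_i|\,|G(x)|,\qquad
\Big|\sum_i w_i\big(G(x_i)-G(x)\big)\Big|\le C\,V(x)\,|G(x)|. \tag{2.3}$$

**Step 3: a maximum principle.** Let $D=f(\mathcal P_0)\cup g(\mathcal Q_0)$. This is a closed algebraic subset of $\mathbb C^n$ that contains $0$ and has dimension less than $d$. We claim that
$$\operatorname{dist}(z,D)=o(|z|)\qquad\text{as } z\to0 \text{ in } f(\mathcal P). \tag{2.4}$$

Take $z\in f(\mathcal P)$ with $0<|z|\le\frac12$. The set
$$\Omega_z=\{x\in\mathcal W:|G(x)-z|\le|z|\}$$
is compact and nonempty, and $|G|\le2|z|\le1$ on it. Expanding the square and using (2.3), we get for $x\in\Omega_z$
$$\sum_i w_i|G(x_i)-z|^2\le|G(x)-z|^2+(4C+4C^2)\,V(x)\,|z|^2 .$$
Put $\theta=1/(8C+8C^2)$ and define a continuous function on $\mathcal W$ by
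$$\Lambda_z=|U|^2-\theta\,\frac{|G-z|^2}{|z|^2}.$$
By (2.2) and the last inequality,
$$\sum_i w_i\Lambda_z(x_i)\ge\Lambda_z(x)+\tfrac12V(x)\qquad\text{for }x\in\Omega_z. \tag{2.5}$$

Let $\varepsilon(z)$ be the supremum, over $x\in\Omega_z$, of $|U(x)|$ and of the moduli of the roots at $x$. Since $G$ is proper, $\Omega_z$ lies in any given neighbourhood of the two vertices once $|z|$ is small. At the vertices, $U$ and the non-leading coefficients of $e$ vanish. Hence $\varepsilon(z)\to0$ as $z\to0$.

Let $x$ maximize $\Lambda_z$ on $\Omega_z$. Since $\Lambda_z\ge0$ on the nonempty set $G^{-1}(z)$, we have $\Lambda_z(x)\ge0$. Therefore
$$|G(x)-z|\le\theta^{-1/2}\varepsilon(z)\,|z|. \tag{2.6}$$
By (2.3), every neighbour of $x$ satisfies
$$|G(x_i)-z|\le(\theta^{-1/2}+2C)\,\varepsilon(z)\,|z|.$$
For small $z$, all neighbours of $x$ therefore lie in $\Omega_z$, so $\Lambda_z(x_i)\le\Lambda_z(x)$. Now (2.5) forces $V(x)=0$. Thus $G(x)\in D$, and (2.6) proves (2.4).

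**Step 4: comparing dimensions.** Let $T\subset\mathbb C^n$ be an algebraic set containing $0$. Its tangent cone at $0$ is the set of limits of sequences $\lambda_jz_j$ with $\lambda_j\in\mathbb C$, $z_j\in T$ and $z_j\to0$. By Whitney's theorem, this cone is an algebraic set whose dimension equals the dimension of $T$ at $0$ ([Wh, Chapter 7]; [Ch, §8]).

By (2.4), the tangent cone of $f(\mathcal P)$ is contained in that of $D$. The first has dimension $d$, since $f(\mathcal P)$ is irreducible of dimension $d$. The second has dimension less than $d$. This contradiction proves the theorem. ∎

## 3. The topology of simple Hamiltonian manifolds

### 3.1. Charts

Put $M^\circ=M\setminus(X\cup Y)$.

**Lemma 3.1.** *There are equivariant diffeomorphisms*
$$\beta:\{v\in E:|v|^2<2\}\to M\setminus Y,\qquad \gamma:\{v\in F:|v|^2<2\}\to M\setminus X$$
*that are the identity on the zero sections and satisfy (1.1). They can be chosen so that, with $\psi=\beta^{-1}\gamma|_{S(F)}$,*
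$$\gamma\big(\sqrt{2-2s}\,v\big)=\beta\big(\sqrt{2s}\,\psi(v)\big)\qquad\text{for } v\in S(F),\ 0<s<1. \tag{3.1}$$

*Proof.* The function $\phi$ is invariant and Morse–Bott, with critical set $X\sqcup Y$. The equivariant Morse–Bott lemma [Wa, §4] gives equivariant tubular neighbourhoods of $X$ and $Y$ in which $\phi$ and $1-\phi$, respectively, are positive definite quadratic forms on the fibres. After composing with equivariant linear bundle automorphisms, we obtain $\beta$ and $\gamma$ satisfying (1.1) near the zero sections.

Using an invariant partition of unity, choose an invariant vector field $\zeta$ on $M^\circ$ with $d\phi(\zeta)=1$ that is radial in these coordinates near $X$ and $Y$. The map $\phi:M^\circ\to(0,1)$ is proper, so the flow of $\zeta$ identifies $M^\circ$ with $\phi^{-1}(\frac12)\times(0,1)$. Extend $\beta$ and $\gamma$ by sending rays to flow lines, parametrized according to (1.1). Then (3.1) holds. ∎

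### 3.2. Cohomological identities

From now until the end of Section 4, the action is effective and not semifree. Cohomology has complex coefficients, and $t$ is the equivariant Euler class of the representation of weight one.

Write $E=\bigoplus_{j\ge1}E_j$ and $F=\bigoplus_{j\ge1}F_j$, where $E_j$ has weight $j$ and $F_j$ has weight $-j$. A bundle $N$ of rank $m$ and weight $w\neq 0$ over a fixed component has equivariant Euler class
$$e(N)=(wt)^m+c_1(N)(wt)^{m-1}+\dots+c_m(N). \tag{3.2}$$
Put $e_X=e(E)$ and $e_Y=e(F)$. As polynomials in $t$ they have nonzero constant leading coefficients, so they are not zero divisors. Lemma 3.1 and the Gysin sequence give
$$H^*(X)[t]/(e_X)=H^*_{S^1}(M^\circ)=H^*(Y)[t]/(e_Y). \tag{3.3}$$
The restrictions to $X$ and to $Y$ of a class in $H^*_{S^1}(M)$ have the same image in this ring, namely the restriction of the class to $M^\circ$.

Call an integer $k\ge2$ *relevant* if $Z_k=M^{\mathbb Z_k}$ meets $M^\circ$. By Lemma 3.1, $Z_k\setminus Y$ and $Z_k\setminus X$ are open disc bundles in $\bigoplus_{k\mid j}E_j$ and $\bigoplus_{k\mid j}F_j$. So $k$ is relevant if and only if it divides a weight of $E$, and if and only if it divides a weight of $F$.

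For relevant $k$, the almost complex submanifold $Z_k$ is connected and contains $X$ and $Y$. It has positive codimension because the action is effective. Set
$$a_{X,k}=\prod_{k\mid j}e(E_j),\qquad b_{X,k}=\prod_{k\nmid j}e(E_j),$$
and define $a_{Y,k}$ and $b_{Y,k}$ in the same way from $F$. As in (3.3),
$$H^*(X)[t]/(a_{X,k})=H^*_{S^1}(Z_k\cap M^\circ)=H^*(Y)[t]/(a_{Y,k}). \tag{3.4}$$
In both descriptions, restriction from (3.3) to (3.4) is the natural quotient map.

The next lemma is known from [LT]; we include its short proof. Let $W$ be the multiset of weights of $E$.

**Lemma 3.2.** *The multiset of weights of $F$ is $-W$. For every relevant $k$,*
$$W\equiv-W\pmod k\quad\text{as multisets of residues.} \tag{3.5}$$

*Proof.* Let $k$ be relevant. Let $r,r'$ be the ranks of $E,F$, and let $d,d'$ be the numbers of their weights divisible by $k$. Put $n_X=\dim H^*(X)$ and $n_Y=\dim H^*(Y)$.

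Taking dimensions in (3.3) and (3.4) gives $rn_X=r'n_Y$ and $dn_X=d'n_Y$. Also $r-d=r'-d'>0$, since both equal the complex codimension of $Z_k$. Subtracting gives $n_X=n_Y$, and hence $r=r'$ and $d=d'$.

A relevant $k$ exists because the action is not semifree. It follows that every positive integer divides equally many weights of $E$ and of $F$. These counts determine the multiplicities, which proves the first assertion.

The complex $\mathbb Z_k$-representation on the normal space of $Z_k$ is constant along the connected manifold $Z_k$. Comparing a point of $X$ with a point of $Y$ gives (3.5). ∎

Let $r=|W|$, let $m_j$ be the multiplicity of $j$ in $W$, and put $d_k=\sum_{k\mid j}m_j$. The weights have greatest common divisor $1$ and are not all equal to $1$. Therefore
$$r\ge2,\qquad m_j<r\ \text{ for all } j,\qquad 0<d_k<r\ \text{ for relevant }k. \tag{3.6}$$

Let $A$, $B$ and $H$ be the even parts of $H^*(X)$, $H^*(Y)$ and $H^*_{S^1}(M^\circ)$, **graded by half the cohomological degree**. Then
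$$H=A[t]/(e_X)=B[t]/(e_Y),$$
where $\deg t=1$ and $\deg e_X=\deg e_Y=r$.

**Lemma 3.3.** *The following hold in $H$, for every relevant $k$.*

(a) *$t\in A^1+B^1$.*

(b) *$b_{X,k}=b_{Y,k}$.*

(c) *$a_{X,k}=\lambda_k\,a_{Y,k}$ for some $\lambda_k\in\mathbb C^*$.*

(d) *If $d_k\ge2$ and $\Gamma=\sum_{k\nmid j}jm_j$, then*
$$\Gamma t+\sum_{k\nmid j}c_1(E_j)=-\Gamma t+\sum_{k\nmid j}c_1(F_j).$$

*Proof.* (a) The equivariant symplectic class restricts to $[\omega|_X]$ on $X$ and to $[\omega|_Y]+\kappa t$ on $Y$. Here $\kappa\ne0$, because $\phi(Y)\ne\phi(X)=0$. These two restrictions agree in $H$.

(b) The two sides are the restrictions to $X$ and $Y$ of the equivariant Poincaré dual of $Z_k$.

(c) By (3.4), each of $a_{X,k}$ and $a_{Y,k}$ generates the kernel of the restriction $H\to H^*_{S^1}(Z_k\cap M^\circ)$. Both have degree $d_k<r$, so both are nonzero in $H$. Since $H^0=\mathbb C$, they are proportional.

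(d) The two sides are the restrictions to $X$ and $Y$ of the equivariant first Chern class of the normal bundle of $Z_k$. So they agree in (3.4). The kernel in (c) is generated in degree $d_k\ge2$, so they already agree in $H^1$. ∎

### 3.3. Discarding the relations of high degree

**Lemma 3.4.** *There are graded algebras $P,Q\subset R$, an element $t\in R^1$, and a graded homomorphism $\pi:R\to H$ with $\pi(t)=t$, such that:*

1. *$R=P[t]=Q[t]$, as polynomial rings.*
2. *In degrees less than $r$, the map $\pi$ gives bijections $R\to H$, $P\to A$ and $Q\to B$.*

*By (3.6), the Chern classes of the $E_j$ and $F_j$ then lift uniquely to homogeneous elements of $P$ and $Q$. Define all the Euler classes above as elements of $R$, using these lifts, formula (3.2), and products. Then there are cofinite ideals $I\subset P$ and $J\subset Q$ with*
$$IR+e_XR=JR+e_YR. \tag{3.7}$$

*Proof.* Let $S$ be the graded polynomial ring on a homogeneous basis of $A^1\oplus\dots\oplus A^{r-1}$. Let $P$ be the quotient of $S$ by the ideal generated by the homogeneous elements of $\ker(S\to A)$ of degree less than $r$. The map $P\to A$ is bijective in degrees less than $r$. Its kernel $I$ is cofinite, because $A$ is finite-dimensional. Construct $Q\to B$ and $J$ in the same way.

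The maps $P[t]\to H$ and $Q[t]\to H$ are bijective in degrees less than $r$, since $e_X$ and $e_Y$ have degree $r$. As $r\ge2$, both $P[t]$ and $Q[t]$ are presented by generators and relations of degree less than $r$.

Send each generator of $P[t]$ to the unique element of $Q[t]$ of the same degree with the same image in $H$. Each defining relation goes to an element of degree less than $r$ with zero image in $H$, and hence to zero. We obtain a graded homomorphism $P[t]\to Q[t]$ over $H$ that fixes $t$.

The symmetric construction gives its inverse, because both composites fix the generators. Use this isomorphism to identify $P[t]=Q[t]=R$.

Finally, $H$ is free over $A$ on $1,t,\dots,t^{r-1}$. Division with remainder by $e_X$ in $P[t]$ therefore shows that $\ker\pi=IR+e_XR$. In the same way, $\ker\pi=JR+e_YR$. ∎

By (3.6), every identity in Lemma 3.3 has degree less than $r$. Therefore **Lemma 3.3 also holds in $R$**, with $P,Q$ in place of $A,B$.

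## 4. Proof of Theorem A

We work in the algebra $R$ of Lemma 3.4.

**Proposition 4.1.** *If $k\ge2$ divides at least two weights, counted with multiplicity, then it divides all the weights except exactly one.*

*Proof.* With $\Gamma$ as in Lemma 3.3(d), put
$$\xi=\frac1\Gamma\sum_{k\nmid j}c_1(E_j)\in P^1,\qquad
\eta=\frac1\Gamma\sum_{k\nmid j}c_1(F_j)\in Q^1 .$$
That lemma allows us to define
$$y=t+\xi=-t+\eta .$$
Then $R=P[y]=Q[y]$ and $y=\frac12\xi+\frac12\eta$. So (2.1) holds with $u=-\xi/2$ and $v=\eta/2$.

Let $e=b_{X,k}=b_{Y,k}$, which has degree $r-d_k\geq 1$. It divides both $e_X$ and $e_Y$, so (3.7) gives $IR+eR=JR+eR$. We check that $e$ is balanced over $P$ and $Q$. The condition on the leading coefficient follows from (3.2).

Fix a homomorphism $p:P\to\mathbb C$. Let $\tau_{j,1},\dots,\tau_{j,m_j}$ be the roots in $t$ of the specialization of $e(E_j)$. By (3.2), $j\sum_i\tau_{j,i}=-p(c_1(E_j))$. The roots of $e(p,y)$ are the numbers $\tau_{j,i}+p(\xi)$ with $k\nmid j$, and
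$$\sum_{k\nmid j}\sum_i j\,\big(\tau_{j,i}+p(\xi)\big)=-\Gamma p(\xi)+\Gamma p(\xi)=0 .$$
The coefficients $j$ are positive, so $e$ is balanced over $P$.

For $q:Q\to\mathbb C$, the roots $\tau'_{j,i}$ of the specialization of $e(F_j)$ satisfy $j\sum_i\tau'_{j,i}=q(c_1(F_j))$. The roots of $e(q,y)$ are the numbers $-\tau'_{j,i}+q(\eta)$ with $k\nmid j$, and
$$\sum_{k\nmid j}\sum_i j\,\big(-\tau'_{j,i}+q(\eta)\big)=-\Gamma q(\eta)+\Gamma q(\eta)=0 .$$
So $e$ is also balanced over $Q$. Theorem 2.2 gives $r-d_k=1$. ∎

**Proposition 4.2.** *There are no two distinct weights $j,k\ge2$ in $W$ with $d_j=d_k=1$.*

*Proof.* Suppose there are. By Lemma 3.3(b) and (c), we have in $R$
$$e_X=a_{X,k}\,b_{X,k}=\lambda_k\,a_{Y,k}\,b_{Y,k}=\lambda_ke_Y .$$
Similarly $e_X=\lambda_je_Y$. Since $e_Y\ne0$ in $R$, the constants $\lambda_j$ and $\lambda_k$ have a common value $\lambda\neq0$.

As $d_j=d_k=1$, we have $a_{X,j}=jt+c_1(E_j)$ and $a_{Y,j}=-jt+c_1(F_j)$, and likewise for $k$. So Lemma 3.3(c) lets us define
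$$y=t+\frac{c_1(E_j)}j=\lambda\Big(-t+\frac{c_1(F_j)}j\Big),\qquad
y'=t+\frac{c_1(E_k)}k=\lambda\Big(-t+\frac{c_1(F_k)}k\Big).$$
Then $R=P[y]=Q[y]$, and $y\in P^1+Q^1$ by Lemma 3.3(a). So (2.1) holds.

The difference $\delta=y-y'$ lies in $P^1\cap Q^1$. Both $e_X$ and $e_Y$ are divisible by $yy'=y^2-\delta y$. Adding $\delta R+y^2R$ to both sides of (3.7) gives
$$(I+\delta P)R+y^2R=(J+\delta Q)R+y^2R .$$
The ideals $I+\delta P$ and $J+\delta Q$ are cofinite, so this contradicts Lemma 2.1. ∎

### The list of weights

*Case 1: $d_k\le1$ for all $k\ge2$.* By Proposition 4.2, $W=(1,\dots,1,N)$ for a single $N\ge2$. The weight $1$ occurs because $r\ge2$. Applying (3.5) modulo $N$ gives $1\equiv-1\pmod N$. Hence $N=2$.

*Case 2: $d_k\ge2$ for some $k\ge2$.* For any such $k$, Proposition 4.1 gives a unique weight $w$ not divisible by $k$. It is coprime to $k$, because the action is effective. By (3.5), $w\equiv-w\pmod k$, so $k=2$. Thus there is exactly one odd weight $w$, and
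$$d_k\le1\qquad\text{for all }k\ge3. \tag{4.1}$$

Let $n$ be an even weight. Reduction modulo $n$ preserves parity, so (3.5) gives $w\equiv-w\pmod n$. Hence $n/2$ divides $w$. So $n/2$ is odd and divides the two weights $w$ and $n$. By (4.1), $n=2$.

Thus $W=(w,2,\dots,2)$. If $w>1$, then (3.5) gives $2\equiv-2\pmod w$, which is impossible because $w$ is odd. Hence $w=1$.

The assertion about $F$ is part of Lemma 3.2.

### Realization

Let $r\ge2$. The first example appears in [HH] and [LT]. On the smooth quadric
$$\{x_1y_1+\dots+x_ry_r+z^2=0\}\subset\mathbb{CP}^{2r},$$
let the circle act with weights $-1,1,0$ on $x,y,z$ respectively. The fixed set consists of the two projective spaces $\{y=z=0\}$ and $\{x=z=0\}$. In the chart $x_1=1$, the equation determines $y_1$. The normal coordinates to the first component are then $z,y_2,\dots,y_r$, with weights $(1,2,\dots,2)$.

For the second example, take a complex symplectic vector space $\mathbb Ce_-\oplus V_0\oplus\mathbb Ce_+$ of dimension $2r$. Here $e_-$ and $e_+$ pair nontrivially, and $V_0$ is their symplectic complement. Let the circle act with weights $-1,0,1$ on the three summands. This induces a Hamiltonian action on the complex Lagrangian Grassmannian.

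An invariant Lagrangian subspace is a sum of weight spaces, and it contains exactly one of $e_\pm$. So the fixed set has the two components $\{\mathbb Ce_\pm\oplus L\}$, where $L$ ranges over the Lagrangian subspaces of $V_0$. The tangent space at $\mathbb Ce_-\oplus L$ is $\operatorname{Sym}^2(\mathbb Ce_-\oplus L)^*$. Its nonzero weights are $1$, with multiplicity $r-1$, and $2$, with multiplicity one.

This completes the proof of Theorem A. ∎

*Proof of the Corollary.* If $W=(1,\dots,1,2)$, then $E_2$ and $F_2$ are line bundles. By Lemma 3.1, the manifold $(Z_2\cap\phi^{-1}(\frac12))/S^1$ is diffeomorphic to both $S(E_2)/S^1=X$ and $S(F_2)/S^1=Y$.

If $W=(1,2,\dots,2)$, then $E_1$ and $F_1$ are line bundles. By Lemma 3.1, $M\setminus Z_2$ is equivariantly homotopy equivalent to both $S(E_1)$ and $S(F_1)$. Taking quotients by $S^1$ gives $X\simeq Y$. ∎

## 5. Proof of Theorem B

Charts exist by Lemma 3.1.

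**Invariance and necessity.** We use the rescaling argument from the uniqueness theorem for tubular neighbourhoods. Let $h:M\to M'$ be an equivariant diffeomorphism with $\phi'\circ h=\phi$. Choose any charts $\beta,\gamma$ for $M$ and $\beta',\gamma'$ for $M'$, with gluing maps $\psi,\psi'$. The maps
$$\mu=\beta'^{-1}h\beta,\qquad \nu=\gamma'^{-1}h\gamma$$
are equivariant norm-preserving diffeomorphisms of $D(E)$ and $D(F)$. On $S(F)$ they satisfy $\psi'=\mu\psi\nu^{-1}$.

For $0<s\le1$ put $\mu_s(v)=s^{-1}\mu(sv)$. Each $\mu_s$ is an equivariant norm-preserving diffeomorphism of $D(E)$. Since $\mu$ preserves the zero section, Taylor's formula shows that the family extends smoothly to $s=0$. The limit $\mu_0$ is the normal derivative of $\mu$. It is an equivariant real-linear bundle isometry covering $h|_X$.

Distinct positive weights give non-isomorphic real representations, so $\mu_0$ preserves each $E_j$. On $E_j$, multiplication by $i$ is the action of $\exp(i\pi/(2j))\in S^1$. So $\mu_0$ is complex-linear. Hence $\mu_0\in\hat{\mathcal G}(E)$, and $\mu_0\in\mathcal G(E)$ if $h|_X$ is the identity.

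The same argument applies to $\nu$. Thus $\psi'$ is equivariantly isotopic to $\mu_0\psi\nu_0^{-1}$. Taking $M'=M$ and $h=\mathrm{id}$ shows that the three invariants do not depend on the charts. The general case gives the three "if" statements.

**Sufficiency.** This follows the gluing argument of [HH]. Choose $\beta,\gamma$ and $\beta',\gamma'$ as in Lemma 3.1, and suppose that one of the three invariants agrees for $M$ and $M'$. Precompose $\beta'$ and $\gamma'$ with elements of the corresponding groups so that $\psi'$ becomes equivariantly isotopic to $\psi$. These elements are linear isometries, so (1.1) and (3.1) still hold.

Choose a smooth family $\sigma_s$, $0\le s\le1$, of equivariant diffeomorphisms of $S(E)$, with $\sigma_s=\mathrm{id}$ for $s\le\frac14$ and $\sigma_s=\psi'\psi^{-1}$ for $s\ge\frac13$. Define $h$ on $M\setminus Y$ by
$$h\big(\beta(\sqrt{2s}\,v)\big)=\beta'\big(\sqrt{2s}\,\sigma_s(v)\big),\qquad v\in S(E),\ 0\le s<1 .$$
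Near $X$ this map equals $\beta'\beta^{-1}$. By (3.1), it equals $\gamma'\gamma^{-1}$ where $\frac13<\phi<1$. It therefore extends over $Y$ to an equivariant diffeomorphism $h:M\to M'$ with $\phi'\circ h=\phi$.

On $X$ and $Y$, the map $h$ restricts to the diffeomorphisms covered by the chosen group elements. So $h|_X$ is the identity when the first element lies in $\mathcal G(E)$, and $h|_Y$ is the identity when the second lies in $\mathcal G(F)$. ∎

## References

[Ch] E. M. Chirka, *Complex Analytic Sets*, Kluwer, 1989.

[HH] J.-C. Hausmann and T. Holm, *Simple Hamiltonian manifolds*, Comm. Anal. Geom. 23 (2015). Numbering follows the arXiv version dated 13 August 2013.

[Li] H. Li, *Hamiltonian circle actions with fixed point set almost minimal*, arXiv:1608.06474.

[LOS] H. Li, M. Olbermann and D. Stanley, *One-connectivity and finiteness of Hamiltonian $S^1$-manifolds with minimal fixed sets*, J. London Math. Soc. 92 (2015); arXiv:1010.2505.

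[LT] H. Li and S. Tolman, *Hamiltonian circle actions with minimal fixed sets*, Internat. J. Math. 23 (2012); arXiv:0905.4049.

[Wa] A. G. Wasserman, *Equivariant differential topology*, Topology 8 (1969), 127–150.

[Wh] H. Whitney, *Complex Analytic Varieties*, Addison-Wesley, 1972.
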